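\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amsfonts}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dist}{dist}
\newcommand{\N}{\mathcal{N}}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}

\title{A short proof of the optimal volume growth estimate for noncollapsed steady gradient Ricci solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bamler, Chan, Ma, and Zhang showed that the volume of a steady gradient Ricci soliton with bounded Nash entropy grows at least like $r^{\frac{n+1}{2}}$, provided that the soliton has bounded curvature or is a singularity model. We give a short proof based on quadratic barriers and Jensen's inequality. It uses neither reduced geometry nor pointwise heat kernel bounds. It also removes both additional hypotheses and improves the constant.
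\end{abstract}

\section{Introduction}

Steady gradient Ricci solitons model some of the Type II singularities of the Ricci flow. A soliton that occurs in this way is noncollapsed, in the sense that its Nash entropy is bounded, and one would like to know what this implies about its geometry at large scales. This paper concerns the volume of large balls.

Munteanu and \v{S}e\v{s}um \cite{MS13} proved that the volume growth of a complete noncompact steady soliton lies between $cr$ and $Ce^{a\sqrt r}$. Chan, Ma, and Zhang \cite{CMZ21} raised the lower bound to $cr^{\frac n2}$ in the presence of a Sobolev inequality. The optimal rate for noncollapsed solitons is $r^{\frac{n+1}{2}}$, the rate of the Bryant soliton. It was established by Bamler, Chan, Ma, and Zhang \cite{BCMZ21}; see also the survey \cite{CMZ22}.

The proof in \cite{BCMZ21}, which is the only one we know of, has four stages. It locates the $\ell$-centers by means of Perelman's $\mathcal L$-geometry. It compares them with $H_n$-centers, using Perelman's lower bound and Bamler's Gaussian upper bound for the heat kernel. It then applies Bamler's volume estimate near $H_n$-centers, and finally packs disjoint balls. We replace these stages by a second moment estimate, Jensen's inequality, and an integration in time. Apart from the nonnegativity of the scalar curvature, we quote only general facts about heat kernels on weighted manifolds.

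Throughout, $(M^n,g,f)$ is a complete connected steady gradient Ricci soliton, with the conventions of \cite{BCMZ21}:
\begin{equation}\label{eq:soliton}
    \Ric=\nabla^2f,\qquad R+|\nabla f|^2=1.
\end{equation}
Its canonical form is the Ricci flow $g_t=\Phi_t^*g$, where $\Phi_t$ is the flow of $-\nabla f$. If $K=K(o,0\,|\,\cdot,-\tau)$ is the conjugate heat kernel of $g_t$ based at $(o,0)$, then the Nash entropy \cite{HN14,Bam20} is
\[
    \N_{o,0}(\tau)=-\int_M K\log K\,dg_{-\tau}-\frac n2\log(4\pi e\tau),
    \qquad\text{and we set}\qquad \mu_\infty:=\inf_{\tau>0}\N_{o,0}(\tau).
\]
We write $|B_r(o)|$ for the volume of the open ball of radius $r$ about $o$ in $(M,g)$.

\begin{Theorem}\label{thm:main}
There are positive constants $c(n)$ and $C(n)$ such that the following holds for every complete steady gradient Ricci soliton $(M^n,g,f)$ satisfying \eqref{eq:soliton} and every $o\in M$.
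\begin{enumerate}[(a)]
    \item If $\mu_\infty>-\infty$, then
    \[
        |B_r(o)|\ge c(n)\,e^{\mu_\infty}\,r^{\frac{n+1}{2}}\quad\text{for all } r\ge 8n.
    \]
    \item For all $r>0$,
    \[
        |B_r(o)|\le C(n)\,e^{\N_{o,0}(r^2)}\,r^n\le C(n)\,r^n.
    \]
\end{enumerate}
\end{Theorem}

\noindent\textbf{Remarks.}
\begin{enumerate}
    \item In \cite[Theorem 1.1]{BCMZ21} the soliton must have bounded curvature or be a singularity model. The lower bound there has the smaller constant $c(n)e^{\mu_\infty}/\sqrt{1-\mu_\infty}$ and is asserted for $r>\bar r(n,\mu_\infty)$. Thus (a) contains it.

    \item The upper bound is printed in the arXiv version of \cite{BCMZ21} as $C(n)e^{\mu_\infty}r^n$. This needs a correction: it fails both in the range $r>0$ and in the range $r>\bar r(n,\mu_\infty)$. To see this, let $X$ be a Ricci-flat ALE $4$-manifold asymptotic to $\mathbb R^4/\mathbb Z_k$ \cite{Kr89}, let $M=X\times\mathbb R$, and let $f$ be the coordinate on $\mathbb R$. Then \eqref{eq:soliton} holds and the curvature is bounded. Since $\mu_\infty$ is the logarithm of the asymptotic volume ratio \cite{Ni04}, it equals $-\log k$. Scaling up $X$ preserves all of this, while for each fixed $r$ it makes $|B_r(o)|$ tend to the Euclidean value $\omega_5r^5$. The printed bound would therefore give $\omega_5\le C(5)/k$ for every $k$.

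    When the theorem is restated in \cite[Section 3]{CMZ22}, the upper bound is $C(n)r^n$ for all $r>0$, and this is contained in (b). Part (b) also retains the factor $e^{\mu_\infty}$ at large scales. In the setting of \cite{BCMZ21} one has $\mu_\infty=\lim_{\tau\to\infty}\N_{o,0}(\tau)$, so $|B_r(o)|\le 2C(n)e^{\mu_\infty}r^n$ once $r$ exceeds a radius depending on the soliton and on $o$.

    \item The geometric picture behind (a), in which a heat kernel moving at linear speed sweeps out about $\sqrt r$ regions of large volume, is that of \cite{BCMZ21}. Comparing the entropy of a heat kernel with its moments goes back to Nash \cite{Na58}. Our lemmas are elementary counterparts, for steady solitons, of Bamler's concentration and volume estimates \cite[Section 3, Theorems 6.2 and 8.1]{Bam20}. The device of integrating the heat kernel over its base point to bound volume from above appears there and in \cite{Zh12}. The passage from the Ricci flow to a static weighted manifold is well known; for shrinkers see \cite{Mac24,WW26}.
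\end{enumerate}

\section{Proofs}

We work on the fixed manifold $(M,g)$. There the conjugate heat kernel at time $-\tau$ is concentrated on an annulus about $o$ of radius $\tau$ and width about $\sqrt\tau$. It cannot move faster, by Laplacian comparison, and it cannot move slower, because the mean of the $1$-Lipschitz function $f$ grows at unit speed. Its entropy forces this annulus to have volume at least about $e^{\mu_\infty}\tau^{n/2}$, and $B_r(o)$ contains about $\sqrt r$ such annuli. In the proof, a Gaussian weight takes the place of the annulus, and we integrate in $\tau$ instead of counting.

\subsection{The heat kernel on steady solitons}

A complete steady soliton has $R\ge0$ \cite{Ch09,Zh09}, so $|\nabla f|\le1$. The operator
\[
    L:=\Delta+\langle\nabla f,\nabla\,\cdot\,\rangle
\]
is symmetric with respect to $e^fdg$, and its Bakry--\'Emery tensor $\Ric-\nabla^2f$ vanishes. Since $\Delta f=R$, we have
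\begin{equation}\label{eq:Lf}
    Lf=1,\qquad Le^{-f}=-Re^{-f}\le0.
\end{equation}
Let $p_\tau(x,y)$ be the minimal heat kernel of $L$ with respect to $e^fdg$. It is smooth, positive and symmetric, and it is the increasing limit of the Dirichlet heat kernels of an exhaustion of $M$ \cite{Gr09}. Put
\[
    u_{x,\tau}:=p_\tau(x,\cdot)\,e^{f},\qquad
    d\nu_{x,\tau}:=u_{x,\tau}\,dg,\qquad
    H(x,\tau):=-\int_M\log u_{x,\tau}\,d\nu_{x,\tau}.
\]
The substitution $v(y,t)=V(\Phi_t(y),t)$ turns $\partial_tv=\Delta_{g_t}v$ into $\partial_tV=LV$. So the isometry $\Phi_{-\tau}:(M,g_{-\tau})\to(M,g)$ carries $K(x,0\,|\,\cdot,-\tau)$ to $u_{x,\tau}$, and
\begin{equation}\label{eq:NH}
    e^{H(x,\tau)}=(4\pi e\tau)^{\frac n2}\,e^{\N_{x,0}(\tau)}.
\end{equation}
Here $K$ is the minimal conjugate heat kernel. It has mass one by (F3) below, so it is the only nonnegative fundamental solution of mass at most one. In particular, it is the kernel used in \cite{BCMZ21}.

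We use three standard facts. Fix $x\in M$ and write $d=\dist(x,\cdot)$.

\medskip
\noindent\textbf{(F1) Laplacian comparison} \cite[Theorem 1.1(a)]{WW09}. In the sense of distributions on $M\setminus\{x\}$,
\begin{equation}\label{eq:comparison}
    Ld\le 1+\frac{n-1}{d}.
\end{equation}
Indeed, let $\gamma$ be a unit speed minimizing geodesic from $x$, and let $F=f\circ\gamma$. Then $\Ric(\dot\gamma,\dot\gamma)=F''$, and before the cut locus the second variation formula gives
\[
    \Delta d\le\frac{n-1}{d}-\frac1{d^2}\int_0^ds^2F''(s)\,ds
    =\frac{n-1}{d}-F'(d)+\frac{2}{d^2}\int_0^dsF'(s)\,ds.
\]
As $|F'|\le1$, this is \eqref{eq:comparison}, which extends across the cut locus as usual. It follows that $\Delta d\le2+\frac{n-1}{d}$, so in polar coordinates about $x$,
\begin{equation}\label{eq:polar}
    dg\le\rho^{n-1}e^{2\rho}\,d\rho\,d\theta.
\end{equation}

\noindent\textbf{(F2) Maximum principle.} Let $a\ge0$ be a constant. If $w=w(y,s)\ge0$ is locally Lipschitz on $M\times[0,\tau]$ and $(\partial_s+L)w\le a$ in the sense of distributions, then
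\[
    \int_Mw(\cdot,\tau)\,d\nu_{x,\tau}\le w(x,0)+a\tau.
\]
No growth condition is needed. The function $w(\cdot,\tau-t)+at$ is a nonnegative supersolution of $\partial_tV=LV$. On each smooth precompact domain it therefore dominates the Dirichlet solution with initial value $w(\cdot,\tau)$. Evaluate at $(x,\tau)$ and let the domain exhaust $M$.

\medskip
\noindent\textbf{(F3) Conservation of mass and the log-Harnack inequality.} On any complete weighted manifold with nonnegative Bakry--\'Emery tensor, the heat kernel measures are probability measures \cite{Ba86}, and they satisfy
\begin{equation}\label{eq:logHarnack}
    \int_M\log\frac{p_\tau(x,\cdot)}{p_\tau(z,\cdot)}\,d\nu_{x,\tau}\le\frac{\dist^2(x,z)}{4\tau}
    \quad\text{for all }x,z\in M,\ \tau>0.
\end{equation}
This is \cite[Theorem 1.1, (1)$\Rightarrow$(7)]{Wa10} with curvature bound zero.

\subsection{Location of the heat kernel}

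\begin{Lemma}\label{lem:location}
For $x\in M$, $d=\dist(x,\cdot)$ and $\tau>0$,
\[
    \int_M(d-\tau)_+^2\,d\nu_{x,\tau}\le2n\tau
    \qquad\text{and}\qquad
    \int_M(d-\tau)^2\,d\nu_{x,\tau}\le(2n+2)\tau.
\]
\end{Lemma}

\begin{proof}
Add a constant to $f$ so that $f(x)=0$; this does not change $\nu_{x,\tau}$. For $s>0$ the function $\rho\mapsto(\rho-s)_+^2$ is $C^{1,1}$, nondecreasing, and zero near $\rho=0$. Hence \eqref{eq:comparison} and \eqref{eq:Lf} give, in the sense of distributions,
\begin{align*}
    (\partial_s+L)(d-s)_+^2&\le 2(d-s)_+\frac{n-1}{d}+2\le2n,\\
    (\partial_s+L)(f-s)^2&=2(f-s)(Lf-1)+2|\nabla f|^2\le2.
\end{align*}
Both barriers vanish at $(x,0)$. By (F2),
\[
    \int_M(d-\tau)_+^2\,d\nu_{x,\tau}\le2n\tau,\qquad
    \int_M(f-\tau)^2\,d\nu_{x,\tau}\le2\tau.
\]
Finally, $f\le d$ implies $(d-\tau)^2\le(d-\tau)_+^2+(f-\tau)^2$.
\end{proof}

\subsection{Entropy and Gaussian integrals}

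The integral defining $H(x,\tau)$ converges absolutely. Indeed, for $u=u_{x,\tau}$ the inequality $\log t\le t$ gives
\[
    -ud^2-e^{-d^2}\le u\log u\le u\,\big(p_\tau(x,\cdot)+|f|\big).
\]
Both bounds are integrable, by Lemma \ref{lem:location}, \eqref{eq:polar}, $|\nabla f|\le1$, and $\int_Mp_\tau(x,\cdot)\,d\nu_{x,\tau}=p_{2\tau}(x,x)$.

For any $\phi\in L^1(\nu_{x,\tau})$, Jensen's inequality applied to $\log(e^{-\phi}/u_{x,\tau})$ yields
\begin{equation}\label{eq:Gibbs}
    H(x,\tau)\le\int_M\phi\,d\nu_{x,\tau}+\log\int_Me^{-\phi}\,dg.
\end{equation}
In the other direction, \eqref{eq:logHarnack} says that
\begin{equation}\label{eq:cross}
    -\int_M\log u_{z,\tau}\,d\nu_{x,\tau}\le H(x,\tau)+\frac{\dist^2(x,z)}{4\tau}.
\end{equation}

\begin{Lemma}\label{lem:gauss}
For $x\in M$, $d=\dist(x,\cdot)$ and $\tau>0$,
\[
    \int_Me^{-\frac{d^2}{4\tau}}\,dg\;\le\;e^{H(x,\tau)}\;\le\;e^{2n+2}\int_Me^{-\frac{(d-\tau)^2}{\tau}}\,dg.
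\]
\end{Lemma}

\begin{proof}
For the second inequality, take $\phi=(d-\tau)^2/\tau$ in \eqref{eq:Gibbs} and use Lemma \ref{lem:location}.

For the first, \eqref{eq:cross} and Jensen's inequality give, for every $z\in M$,
\[
    e^{-H(x,\tau)}\,e^{-\frac{d(z)^2}{4\tau}}\le\int_Mu_{z,\tau}(y)\,d\nu_{x,\tau}(y).
\]
Integrate with respect to $dg(z)$. The right-hand side becomes at most $1$, because the symmetry of $p_\tau$ and (F2) with $w=e^{-f}$, $a=0$ show that
\[
    \int_Mu_{z,\tau}(y)\,dg(z)=e^{f(y)}\int_Me^{-f}\,d\nu_{y,\tau}\le1.\qedhere
\]
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $d=\dist(o,\cdot)$ and $H(\tau)=H(o,\tau)$.

(a) Where $d\ge4\tau$, we have
\[
    \frac{(d-\tau)^2}{\tau}-\frac{d^2}{4\tau}=\frac1\tau\Big(\frac d2-\tau\Big)\Big(\frac{3d}2-\tau\Big)\ge5\tau.
\]
By the first inequality of Lemma \ref{lem:gauss}, the integral of $e^{-(d-\tau)^2/\tau}$ over this region is at most $e^{-5\tau}e^{H(\tau)}$. By the second inequality, for $\tau\ge n$,
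\begin{equation}\label{eq:annulus}
    \int_{B_{4\tau}(o)}e^{-\frac{(d-\tau)^2}{\tau}}\,dg
    \ge\big(e^{-2n-2}-e^{-5\tau}\big)e^{H(\tau)}
    \ge\tfrac12e^{-2n-2}(4\pi e\tau)^{\frac n2}e^{\mu_\infty}.
\end{equation}
Now let $r\ge8n$ and integrate \eqref{eq:annulus} over $\tau\in[r/8,r/4]$. In this range $\tau\ge n$, $B_{4\tau}(o)\subset B_r(o)$ and $1/\tau\ge4/r$. Therefore
\[
    \frac{r}{16}\,e^{-2n-2}\Big(\frac{\pi er}{2}\Big)^{\frac n2}e^{\mu_\infty}
    \le\int_{B_r(o)}\int_{-\infty}^{\infty}e^{-\frac{4(d-\tau)^2}{r}}\,d\tau\,dg
    =\frac{\sqrt{\pi r}}{2}\,|B_r(o)|.
\]
This is (a), with $c(n)=\frac{1}{8\sqrt\pi}e^{-2n-2}(\pi e/2)^{n/2}$.

(b) The first inequality of Lemma \ref{lem:gauss} with $\tau=r^2$, together with \eqref{eq:NH}, gives
\[
    e^{-\frac14}|B_r(o)|\le e^{H(r^2)}=(4\pi e)^{\frac n2}e^{\N_{o,0}(r^2)}r^n.
\]
The last inequality in (b) is the familiar fact that $\N_{o,0}\le0$. Since we assume no curvature bound, we prove it in Lemma \ref{lem:sign} below.
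\end{proof}

\appendix
\section{The sign of the Nash entropy}

The following lemma is standard for Ricci flows on closed manifolds \cite{HN14,Bam20}, and it plays no role in the proof of Theorem \ref{thm:main}(a). The argument is a finite difference version of Bamler's observation that the Nash entropy is a subsolution of the heat equation in its base point \cite[Section 5]{Bam20}.

\begin{Lemma}\label{lem:sign}
On a complete steady soliton satisfying \eqref{eq:soliton}, $\N_{x,0}(\tau)\le0$ for all $x\in M$ and $\tau>0$.
\end{Lemma}

\begin{proof}
Let $\overline H(t)=\sup_xH(x,t)$. For $d=\dist(x,\cdot)$, Lemma \ref{lem:location} and $d\le(d-s)_++s$ give
\[
    \int_Md^2\,d\nu_{x,s}\le s\big(\sqrt{2n}+\sqrt s\big)^2.
\]
Taking $\phi=d^2/4\varepsilon$ in \eqref{eq:Gibbs} and using \eqref{eq:polar}, we find that as $\varepsilon\to0$,
\begin{equation}\label{eq:small}
    \overline H(\varepsilon)\le\frac{(\sqrt{2n}+\sqrt\varepsilon)^2}{4}
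    +\log\Big(|S^{n-1}|\int_0^\infty\rho^{n-1}e^{2\rho-\frac{\rho^2}{4\varepsilon}}\,d\rho\Big)
    =\frac n2\log(4\pi e\varepsilon)+o(1).
\end{equation}
Next suppose that $\overline H(t)<\infty$, and let $\phi=-\log u_{x,t}$. The negative part of $\phi$ is at most $p_t(x,\cdot)+|f|$, which is $\nu_{x,t+s}$-integrable. So the semigroup property and \eqref{eq:cross} give
\[
    \int_M\phi\,d\nu_{x,t+s}=\int_M\Big(\int_M\phi\,d\nu_{z,t}\Big)d\nu_{x,s}(z)
    \le\overline H(t)+\frac1{4t}\int_Md^2\,d\nu_{x,s}.
\]
Since $\int_Me^{-\phi}\,dg=1$, inequality \eqref{eq:Gibbs} now implies
\[
    \overline H(t+s)\le\overline H(t)+\frac{s}{4t}\big(\sqrt{2n}+\sqrt s\big)^2.
\]
Sum this over a partition of $[\varepsilon,\tau]$ into intervals of length $s$, and let $s\to0$. The result is $\overline H(\tau)\le\overline H(\varepsilon)+\frac n2\log(\tau/\varepsilon)$. Letting $\varepsilon\to0$ and using \eqref{eq:small}, we obtain $\overline H(\tau)\le\frac n2\log(4\pi e\tau)$. By \eqref{eq:NH}, this is the claim.
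\end{proof}

\end{document}
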